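\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\bX}{\bv X}\newcommand{\hX}{\hat{\bv X}}
\newcommand{\bB}{\bv B}\newcommand{\bW}{\bv W}\newcommand{\bV}{\bv V}
\newcommand{\bS}{\bv S}\newcommand{\bG}{\bv G}\newcommand{\bA}{\bv A}
\newcommand{\be}{\bv\varepsilon}\newcommand{\bxi}{\bv\xi}
\newcommand{\sM}{\mathsf M}\newcommand{\sK}{\mathsf K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\calE}{\mathcal E}\newcommand{\calF}{\mathcal F}\newcommand{\calG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Esp}{E_{\rm sp}}\newcommand{\Fsp}{F_{\rm sp}}
\newcommand{\Er}{E_{{\rm r},L}}\newcommand{\Fr}{F_{{\rm r},L}}
\newcommand{\Rc}{R_{\rm cr}}

\begin{document}
\title{Exact Error Exponents for the Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

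\begin{abstract}
We prove a sphere--packing bound for the two--user Gaussian broadcast channel and show that superposition coding attains it. For the asymmetric broadcast channel, this determines the entire region of achievable pairs of error exponents whenever the total rate of each user is at least Shannon's critical rate of that user's channel. With decoding lists of a sufficiently large fixed size, it determines the region at all positive rates. The same is done for two private messages, with or without a common message. The results hold for all powers and all noise variances. The converse assigns an effective satellite power to an arbitrary code, and then uses the innovations process of the code to build test channels that imitate the optimal test channels of a Gaussian superposition code.
\end{abstract}

\section{Introduction}

In the broadcast channel of Cover \cite{Cover}, one codeword has to serve two receivers. In the asymmetric broadcast channel (ABC) \cite{KM}, the {\it strong user} decodes two messages, and the {\it weak user} decodes only one of them. A code for the ABC is thus a family of {\it clouds}, indexed by the message of the weak user, whose members are called {\it satellites}. The weak user prefers tight clouds, while the strong user needs the satellites to be far apart. The capacity region describes this conflict in terms of rates. At fixed rates, the same conflict appears as a trade--off between two error exponents.

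Most of what is known about this trade--off concerns achievability. Random coding exponents were derived by Gallager \cite{Gal}, by K\"orner and Sgarro \cite{KS}, and by Kaspi and Merhav \cite{KaM}. Averbuch and Merhav \cite{AM} found the exact exponents of the constant composition superposition ensemble, and Averbuch, Weinberger and Merhav \cite{AWM} improved on them at low rates by expurgation. These works leave open whether some other code does better. For a single user, the sphere--packing bound answers this question at all rates above the critical rate; for the Gaussian channel this is due to Shannon \cite{Sh}.

The exponent region of the Gaussian broadcast channel was studied by Weng, Pradhan and Anastasopoulos \cite{WPA}. Their outer bound rests on reductions to single--user channels, and in general it does not meet their inner bound. The sharp converses for this channel address the boundary of the capacity region: the weak converse of Bergmans \cite{Ber}, the strong converse of Fong and Tan \cite{FT}, and the recent second--order characterization of Tan \cite{Tan}. Bao, Xu and You \cite{BXY} give finite--blocklength bounds under successive cancellation decoding. We are not aware of a converse that matches the trade--off between the two exponents at fixed rates inside the capacity region.

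This paper provides such a converse. We show that every sequence of codes has a power split at which both of its exponents are bounded by the sphere--packing exponents of a Gaussian superposition code. The bound holds at all positive rates, and it is tight above the critical rates. In that range, therefore, neither expurgation, nor time--sharing, nor algebraic structure can improve on a random spherical superposition code.

The difficulty is the following. The optimal test channel of the strong user contracts each cloud towards its center, and that of the weak user dilates each cloud relative to its center. The clouds of an arbitrary code have no useful centers: a cloud may be scattered over the whole power sphere, and then a linear contraction is far too expensive. We instead observe the codeword in continuous time and feed the innovations process into the filter of a Gaussian input. This produces an exactly Gaussian copy of the observation. Linear combinations of the observation and its copy then serve as contractions and dilations. Their deviation from the Gaussian case is governed by a single nonnegative number, and its sign is favorable for both users.

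Several ingredients are borrowed. The change of measure is that of Haroutunian \cite{Har}. The link between information and filtering error is due to Duncan \cite{Dun}, and we use its pointwise form \cite{VW}. Lemma 2 is a pathwise form of the single--crossing property, which Guo, Wu, Shamai and Verd\'u \cite{GWSV} used to reprove Bergmans' converse. Bounding entropy by the energy of a drift goes back to F\"ollmer \cite{Fol}, and coupling such drifts is the method of Lehec \cite{Leh}; see also \cite{EM}. The estimate (\ref{frob}) is standard in stochastic localization \cite{Eld}. The direct part is a Gaussian, list--decoding version of the universal decoding analysis in \cite{AM}. The main contribution is the converse.

Section 2 fixes the notation and collects some known facts. Section 3 defines the problem, and Section 4 states and discusses the results. The three theorems are proved in Sections 5, 6 and 7. Appendix A verifies some elementary properties of the exponent functions.

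\section{Notation Conventions and Preliminaries}

\subsection{Notation Conventions}
Vectors in $\mathbb R^n$ are written in bold face. The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm. The density of $n$ independent $\mathcal N(0,q)$ variables is $\varphi_q$. Logarithms are natural, $[a]_+=\max\{a,0\}$, $\bar\lambda=1-\lambda$, and
\[
\Lambda(s)=\tfrac12(s-1-\log s),\qquad s>0 .
\]
Constants denoted by $C$, or implied by $O(\cdot)$, do not depend on $n$.

\subsection{Preliminaries}
Let $\sM$ and $\sK$ be independent and uniform on sets of sizes $M_z$ and $M_y$. Let $\bX$ be a function of $(\sM,\sK)$ with $\|\bX\|^2=nP$, and let $\bB$ be an independent standard Brownian motion in $\mathbb R^n$. Put
\begin{equation}\label{obs}
\bV_t=t\bX+\bB_t,\quad \calF_t=\sigma(\sM,\bV_s:s\le t),\quad
\hX_t=\Ex[\bX|\calF_t],\quad \be_t=\bX-\hX_t .
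\end{equation}
Let $\Sigma_t$ be the covariance matrix of $\bX$ given $\calF_t$, and let $\pi_t$ be the distribution of $\sK$ given $\calF_t$. We use three standard facts from filtering theory \cite[Chs.~6--8]{LS}.

\noindent$\bullet$ The innovations process
\begin{equation}\label{innov}
\bW_t=\bV_t-\int_0^t\hX_s\,ds=\bB_t+\int_0^t\be_s\,ds
\end{equation}
is an $\calF_t$--Brownian motion, and $d\hX_t=\Sigma_t\,d\bW_t$. Consequently,
\begin{equation}\label{frob}
\int_0^T\Ex\|\Sigma_s\|_F^2\,ds=\Ex\|\hX_T-\hX_0\|^2\le nP .
\end{equation}

\noindent$\bullet$ Bayes' rule and It\^o's formula give
\begin{equation}\label{duncan}
\log\big(M_y\pi_t(\sK)\big)=\frac12\int_0^t\|\be_s\|^2ds+\int_0^t\ip{\be_s}{d\bB_s}.
\end{equation}

\noindent$\bullet$ Let $\bA_s$ be continuous and $\calF_s$--adapted, and let $\bS=\bW_1+\int_0^1\bA_s\,ds$. For every measurable $h\ge0$,
\begin{equation}\label{girs}
\Ex\Big[h(\bS)\exp\Big\{-\int_0^1\ip{\bA_s}{d\bW_s}-\frac12\int_0^1\|\bA_s\|^2ds\Big\}\Big|\,\sM\Big]\le\int h\,\varphi_1 .
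\end{equation}
To see this, switch the drift off when its energy reaches $j$, apply Girsanov's theorem, restrict to the event that no switching occurs, and let $j\to\infty$. In particular, $\bS$ has a density given $\sM$.

For the direct part we need one geometric fact. Let $d\ge3$, and let $\rho$ be the length of the projection of a unit vector of $\mathbb R^d$ onto a uniformly random line or two--dimensional subspace. Then
\begin{equation}\label{cap}
\Pr\{-\tfrac12\log(1-\rho^2)\ge a\}\le e^{-(d-2)a},\qquad a\ge0 .
\end{equation}
For a two--dimensional subspace this is an equality, because $\rho^2$ is ${\rm Beta}(1,(d-2)/2)$. The case of a line follows by inclusion.

\section{Definitions and Problem Formulation}

Fix $P,N_y,N_z>0$ and rates $R_y,R_z>0$, and write $R=R_y+R_z$. A code consists of vectors $\bv x_{mk}\in\mathbb R^n$ with $\|\bv x_{mk}\|^2\le nP$, where $m\le M_z$ indexes the cloud and $k\le M_y$ indexes the satellite. No further structure is assumed. We consider sequences of codes with $\frac1n\log M_y\to R_y$ and $\frac1n\log M_z\to R_z$.

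The pair $(\sM,\sK)$ is uniform, and $\bX=\bv x_{\sM\sK}$ is sent. The strong user and the weak user observe $\bX$ in white Gaussian noise of variances $N_y$ and $N_z$, respectively. These names refer only to the decoding tasks; we do not assume that $N_y\le N_z$. The strong user outputs a list of at most $L$ pairs, and errs if $(\sM,\sK)$ is not on it. The weak user outputs a list of at most $L$ clouds, and errs if $\sM$ is not on it. Ordinary decoding is the case $L=1$. With $P_{{\rm e},y}$ and $P_{{\rm e},z}$ denoting the average error probabilities, let
\[
E_y=\liminf_{n\to\infty}-\frac1n\log P_{{\rm e},y},\qquad
E_z=\liminf_{n\to\infty}-\frac1n\log P_{{\rm e},z}.
\]
The {\it error exponent region} $\calE_L$ is the set of nonnegative pairs that are dominated, coordinatewise, by the pair $(E_y,E_z)$ of some sequence of codes and decoders.

\section{Main Results}

Shannon's sphere--packing exponent at rate $r$, power $p$ and noise variance $N$ can be written as
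\begin{equation}\label{Esp}
\Esp(r,p,N)=\min_{\beta\in\mathbb R,\,v>0}\Big\{\frac{(\beta-\sqrt p)^2}{2N}+\Lambda\Big(\frac vN\Big):\ \frac12\log\Big(1+\frac{\beta^2}v\Big)\le r\Big\},
\end{equation}
and his critical rate at signal--to--noise ratio $a$ is
\[
\Rc(a)=\frac12\log\Big(\frac12+\frac a4+\frac12\sqrt{1+a^2/4}\Big).
\]
Now give power $p$ to the satellites and $P-p$ to the cloud centers. A test channel is a triple $\theta=(\alpha,\beta,v)\in\mathbb R^2\times(0,\infty)$, which lists the received amplitudes of the two layers and the noise variance. Define
\begin{gather*}
D_{p,N}(\theta)=\frac{(\alpha-\sqrt{P-p})^2+(\beta-\sqrt p)^2}{2N}+\Lambda\Big(\frac vN\Big),\\
I(\theta)=\frac12\log\Big(1+\frac{\alpha^2}{\beta^2+v}\Big),\quad
J(\theta)=\frac12\log\Big(1+\frac{\beta^2}{v}\Big),\quad
\mu(\theta)=I(\theta)+[J(\theta)-R_y]_+ .
\end{gather*}
The sphere--packing exponent of the weak user is
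\begin{equation}\label{Fsp}
\Fsp(p)=\min\{D_{p,N_z}(\theta):\ \mu(\theta)\le R_z\}.
\end{equation}
Finally, let
\[
t_0=\frac{e^{2R}-1}{P},\qquad p_0=\frac{e^{2R_y}-1}{t_0}<P,
\]
and let $\calE_{\rm sp}$ be the set of nonnegative pairs that are dominated by at least one of the points
\begin{align*}
\mathsf A(p)&=\big(\Esp(R_y,p,N_y),\ \Fsp(p)\big),\qquad 0\le p\le p_0,\\
\mathsf B&=\big(\Esp(R,P,N_y),\ \Esp(R,P,N_z)\big).
\end{align*}

\noindent\textbf{Theorem 1.} {\it For every sequence of codes and decoders with list size $e^{o(n)}$, there exists $p\in[0,P]$ such that
\begin{equation}\label{main}
E_y\le\Esp(R_y,p,N_y)\qquad\mbox{and}\qquad E_z\le\Fsp(p).
\end{equation}
This holds even if $\sM$ is revealed to the strong user. Moreover, $\calE_L\subseteq\calE_{\rm sp}$ for every $L$.}

\medskip
The second theorem says when this bound is attained. Let $\Rc^*(p)$ be the value of $\mu$ at the minimizer of $D_{p,N_z}+\mu$, which is unique by Appendix A.

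\medskip
\noindent\textbf{Theorem 2.} {\it
\begin{enumerate}
\item[(a)] If $R_y+R_z\ge\Rc(P/N_y)$ and $R_z\ge\Rc(P/N_z)$, then $\calE_1=\calE_{\rm sp}$.
\item[(b)] At all positive rates, $\calE_L=\calE_{\rm sp}$ for every
$L\ge\max\big\{\frac{P}{2N_yR_y},\frac{P}{2N_zR_z}\big\}$.
\item[(c)] If $p\le p_0$, $R_y\ge\Rc(p/N_y)$ and $R_z\ge\Rc^*(p)$, then $\mathsf A(p)\in\calE_1$, and no point of $\calE_1$ is larger than $\mathsf A(p)$ in both coordinates.
\end{enumerate}}

\noindent\textbf{Discussion}

$\bullet$ The hypotheses of part (a) are precisely those under which Shannon's bounds determine the reliability function of each user alone. Part (c) reaches further, since its critical rates depend on the power split. For $0<p<P$, each of them is strictly smaller than the rate at which the corresponding exponent vanishes (Lemma 1(d) below).

$\bullet$ The region is generated by a curve and one separate corner. At the corner $\mathsf B$, both users can simply decode everything. Since $\Fsp(p_0)=\Esp(R,P,N_z)$, the weak user can do better than at $\mathsf B$ only if the exponent of the strong user drops to $\Esp(R_y,p_0,N_y)$ or below.

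$\bullet$ As an example, take $P=3$, $N_y=N_z=1$, $e^{2R_y}=4/3$ and $e^{2R_z}=9/4$. Part (a) applies, and $p_0=1/2$. Here $\mathsf B\approx(0.0248,0.0248)$. The first coordinate of $\mathsf A(p)$ is positive for $p>1/3$, and the curve runs from $\mathsf A(1/3)\approx(0,0.0337)$ to $\mathsf A(1/2)\approx(0.0072,0.0248)$. The region is therefore not convex. Every code with $E_y>0$ has $E_z<0.034$, whereas the single--user bound on $E_z$ is about $0.113$.

$\bullet$ For $L=1$ and rates below the critical rates, Theorem 1 remains valid, but we do not determine the region. This is the range that includes the gains of expurgation, and there the reliability function is not fully known even for one user.

\medskip
We now turn to general message sets. There are three independent messages, of rates $R_0\ge0$ and $R_1,R_2>0$. Receiver $j\in\{1,2\}$ has noise variance $N_j$ and decodes messages $0$ and $j$. The case $R_0=0$ is the problem of \cite{WPA}. Let $\calE^{(1)}$ be the region $\calE_{\rm sp}$ with receiver 1 as the strong user and $(R_y,R_z)=(R_1,R_0+R_2)$. Define $\calE^{(2)}$ symmetrically, and write both regions in the coordinates $(E_1,E_2)$.

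\medskip
\noindent\textbf{Theorem 3.} {\it For every $L$, the error exponent region is contained in $\calE^{(1)}\cup\calE^{(2)}$. It equals $\calE^{(1)}\cup\calE^{(2)}$ if $L=1$ and $R_0+R_j\ge\Rc(P/N_j)$ for $j=1,2$. It also equals this union, at all rates, if $L\ge\max_jP/(2N_jR_j)$.}

\medskip
The proofs use the following random coding exponents:
\begin{align*}
\Er(r,p,N)&=\min_{\beta,v}\Big\{\frac{(\beta-\sqrt p)^2}{2N}+\Lambda\Big(\frac vN\Big)+L\Big[\frac12\log\Big(1+\frac{\beta^2}v\Big)-r\Big]_+\Big\},\\
\Fr(p)&=\min_\theta\big\{D_{p,N_z}(\theta)+L[\mu(\theta)-R_z]_+\big\}.
\end{align*}
The next lemma is proved in Appendix A.

\medskip
\noindent\textbf{Lemma 1.} {\it
\begin{enumerate}
\item[(a)] $\Esp(r,p,N)$ is nondecreasing in $p$, and $\Fsp(p)$ is nonincreasing. For $p\ge p_0$ we have $\Fsp(p)=\Esp(R,P,N_z)$. For all $p$ we have $\Fr(p)\ge\Er(R,P,N_z)$.
\item[(b)] If $p\le p_0$, then $\Er(R_y,p,N_y)\le\Er(R,P,N_y)$.
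\item[(c)] $\Er(r,p,N)=\Esp(r,p,N)$ if $r\ge\Rc(p/N)$ or $L\ge p/(2Nr)$. Likewise, $\Fr(p)=\Fsp(p)$ if $R_z\ge\Rc^*(p)$ or $L\ge P/(2N_zR_z)$.
\item[(d)] $\Rc^*(p)\le\Rc(P/N_z)$. If $p<P$, then $\Rc^*(p)<\mu(\sqrt{P-p},\sqrt p,N_z)$. Also, $\Rc(a)<\frac12\log(1+a)$ for $a>0$.
\item[(e)] If $R\ge\Rc(P/N_y)$ and $p\le p_0$, then $R_y\ge\Rc(p/N_y)$.
\end{enumerate}}

\section{Proof of Theorem 1}

Part 1 attaches an effective satellite power to the code at every signal--to--noise ratio, and Part 2 shows that this power is monotone. Part 3, the main step, constructs the test outputs. Part 4 turns a test output into a bound on an exponent. Parts 5 and 6 treat the two users.

By appending one coordinate, which the decoders ignore, we may assume that all codewords have squared norm exactly $nP$. This changes neither the rates nor the exponents. We use the process (\ref{obs}) on $[0,T]$, where $T=\max\{t_0,1/N_y\}$.

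\subsection{Part 1: The information profile}
Consider the random function
\[
\Gamma_n(t)=\frac1{2n}\int_0^t\|\be_s\|^2ds,\qquad 0\le t\le T .
\]
It vanishes at $0$, is nondecreasing, and is $2P$--Lipschitz. Such functions form a compact subset of $C[0,T]$, so the law of $\Gamma_n$ converges along a subsequence. Since the exponents are lower limits, it suffices to bound the error probabilities along this subsequence.

Fix a function $\Gamma$ in the support of the limit law. Then $\liminf\Pr\{\|\Gamma_n-\Gamma\|_\infty<\delta\}>0$ for every $\delta>0$. Hence, if $\delta_n\to0$ slowly enough, the events
\[
\calG_n=\{\|\Gamma_n-\Gamma\|_\infty<\delta_n\}
\]
satisfy $\Pr\{\calG_n\}\ge1/\log n$ for large $n$. Define the {\it effective satellite power} $p(t)\ge0$ by
\begin{equation}\label{peff}
\Gamma(t)=\tfrac12\log(1+t\,p(t)),\qquad 0<t\le T .
\end{equation}

For random variables $a_n$ and $b_n$, we write $a_n\lesssim b_n$ if
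\[
\Pr\{a_n>b_n+n\delta\,|\,\calG_n\}\to0\quad\mbox{for every }\delta>0,
\]
and $a_n\simeq b_n$ if this holds in both directions. By Markov's inequality, $\Ex|a_n|=O(n^{3/4})$ implies $a_n\simeq0$, and $\Ex e^{a_n}\le1$ implies $a_n\lesssim0$. All expectations below are unconditional on $\calG_n$. Integration by parts gives, for a deterministic $h\in C^1[0,T]$,
\begin{equation}\label{prof}
\int_0^t h(s)\|\be_s\|^2ds\simeq2n\int_0^th\,d\Gamma .
\end{equation}
The stochastic integral in (\ref{duncan}) has variance $O(n)$, so
\begin{equation}\label{post}
\log\big(M_y\pi_t(\sK)\big)\simeq n\Gamma(t).
\end{equation}

We will also need the orthogonality principle in a pathwise form. Let $\bA_s$ be $\calF_s$--adapted with $\sup_s\Ex\|\bA_s\|^2=O(n)$. The conditional second moment of $\ip{\be_s}{\bA_s}$ given $\calF_s$ is $\ip{\bA_s}{\Sigma_s\bA_s}\le\|\Sigma_s\|_F\|\bA_s\|^2$. Thus
$\Ex|\ip{\be_s}{\bA_s}|\le(\Ex\|\Sigma_s\|_F^2)^{1/4}(\Ex\|\bA_s\|^2)^{1/2}$,
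and (\ref{frob}) yields
\begin{equation}\label{orth}
\Ex\int_0^T|\ip{\be_s}{\bA_s}|\,ds=O(n^{3/4}).
\end{equation}

\subsection{Part 2: Monotonicity}
\textbf{Lemma 2.} {\it The function $p(t)$ is nonincreasing.}

\medskip
\noindent{\it Proof.} Fix $0<t<t'\le T$ and put $p=p(t')$. For $r\le t\le s\le t'$, consider the $\calF_s$--measurable estimate
\[
\bA_{r,s}=\hX_r+\frac p{1+ps}\big(\bV_s-\bV_r-(s-r)\hX_r\big).
\]
It satisfies
\begin{gather*}
(1+ps)(\bX-\bA_{r,s})=(1+pr)\be_r-p(\bB_s-\bB_r),\\
\|\be_s\|^2\le\|\bX-\bA_{r,s}\|^2-2\ip{\be_s}{\hX_s-\bA_{r,s}} .
\end{gather*}
Let $\Psi_s=(1+ps)^2\|\be_s\|^2-np(1+ps)$. The increment $\bB_s-\bB_r$ is independent of $\be_r$. The last two displays and (\ref{orth}) therefore give
\[
\Psi_s\le\Psi_r+e_{r,s},\qquad\mbox{where}\quad \int_0^t\!\!\int_t^{t'}\Ex|e_{r,s}|\,ds\,dr=O(n^{3/4}).
\]
Let $\Delta(s)=\Gamma(s)-\frac12\log(1+ps)$. Then $\Delta(0)=\Delta(t')=0$, and
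\[
\int_a^b\frac{\Psi_s}{(1+ps)^2}\,ds\simeq2n[\Delta(b)-\Delta(a)].
\]
Integrate $\Psi_s\le\Psi_r+e_{r,s}$ against $(1+pr)^{-2}(1+ps)^{-2}$ over $r\in[0,t]$ and $s\in[t,t']$. We get $-c_1\Delta(t)\le c_2\Delta(t)$, where $c_1,c_2>0$ are the integrals of $(1+ps)^{-2}$ over these two intervals. Hence $\Delta(t)\ge0$, which means that $p(t)\ge p$. \hfill$\square$

\subsection{Part 3: The test outputs}
For a random vector $\bS$, let $f(\bS|\sM)$ and $f(\bS|\sM,\sK)$ denote its conditional densities, evaluated at $\bS$ itself.

\medskip
\noindent\textbf{Lemma 3.} {\it Fix $t\in(0,T]$, and put $p=p(t)$ and $\ell=p+1/t$. Then $p\le P$. Moreover, there exist a number $w\ge0$ and $\calF_t$--measurable vectors $\bS_\lambda$, $\lambda\in\mathbb R$, each having a density given $\sM$, such that for every fixed $\lambda$,
\begin{align}
\|\bS_\lambda\|^2&\simeq n\big[\ell(1+2\lambda\bar\lambda w)+\lambda^2(P-p)\big],\label{S1}\\
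\ip{\bS_\lambda}{\bX}&\simeq n\big[p(1+\bar\lambda w)+\lambda(P-p)\big],\label{S2}\\
\log f(\bS_\lambda|\sM)&\lesssim-n\big[\tfrac12\log(2\pi e\ell)+\lambda\bar\lambda w\big].\label{S3}
\end{align}}

\noindent{\it Proof.} We may assume that $t=1$. Indeed, replace $\bX$ by $\sqrt t\,\bX$ and $\bB_s$ by $\bB_{ts}/\sqrt t$. This multiplies $P$, $p$ and $\ell$ by $t$, and dividing the resulting vectors by $\sqrt t$ gives the general case. So let $\gamma=\Gamma(1)=\frac12\log(1+p)$. All integrals in this proof are over $[0,1]$ unless indicated otherwise. Define
\[
\bG_s=\int_0^s\frac p{1+pr}\,d\bW_r,\qquad
\bxi=\bW_1+\int\bG_s\,ds=\int\kappa(s)\,d\bW_s,\qquad \kappa(s)=\frac{1+p}{1+ps}.
\]
These are the estimate and the observation that the innovations $\bW$ would produce for a white Gaussian input of power $p$. Set
\begin{equation}\label{Sdef}
\bS_\lambda=\lambda\bV_1+\bar\lambda\bxi=\bW_1+\int\bA_s\,ds,\qquad \bA_s=\lambda\hX_s+\bar\lambda\bG_s .
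\end{equation}

{\it Inner products of the endpoints.} Let $h\in C^1[0,1]$ be deterministic. By (\ref{innov}), $\int h\,d\bW=\int h\,d\bB+\int h\,\be_s\,ds$. We have
\begin{align*}
\ip{\bX}{\be_s}&=\|\be_s\|^2+\ip{\hX_s}{\be_s},\\
\ip{\bB_1}{\be_s}&=-s\|\be_s\|^2+\ip{\bV_s-s\hX_s}{\be_s}+\ip{\bB_1-\bB_s}{\be_s}.
\end{align*}
The last term is $O(\sqrt n)$ in $L^1$ by independence. The other two inner products on the right are covered by (\ref{orth}). Also, $\ip{\bX}{\int h\,d\bB}$ and $\ip{\bB_1}{\int h\,d\bB}-n\int h\,ds$ have second moments $O(n)$. By (\ref{prof}),
\begin{equation}\label{hW}
\Big\langle\bX,\int h\,d\bW\Big\rangle\simeq2n\int h\,d\Gamma,\qquad
\Big\langle\bB_1,\int h\,d\bW\Big\rangle\simeq n\int h\,ds-2n\int s\,h(s)\,d\Gamma(s).
\end{equation}
Define $w$ by
\[
1+w=\int\kappa\,ds-2\int s\,\kappa(s)\,d\Gamma(s).
\]
Since $ps\,\kappa(s)=1+p-\kappa(s)$ and $p\int\kappa\,ds=2(1+p)\gamma$, we get $p(1+w)=2\int\kappa\,d\Gamma$. Thus (\ref{hW}) gives
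\begin{equation}\label{xi}
\ip{\bB_1}{\bxi}\simeq n(1+w),\qquad \ip{\bX}{\bxi}\simeq np(1+w),\qquad \ip{\bX}{\bW_1}\simeq2n\gamma .
\end{equation}
The vector $\bxi$ is white Gaussian with variance $\int\kappa^2ds=1+p$. Therefore
\begin{equation}\label{gram1}
\|\bV_1\|^2\simeq n(1+P),\qquad\ip{\bV_1}{\bxi}\simeq n(1+p)(1+w),\qquad\|\bxi\|^2\simeq n(1+p).
\end{equation}
Together with $\ip{\bV_1}{\bX}\simeq nP$, relations (\ref{xi}) and (\ref{gram1}) prove (\ref{S1}) and (\ref{S2}).

{\it Inner products of the drifts.} We claim that
\begin{equation}\label{gram2}
\begin{gathered}
\int\|\hX_s\|^2ds\simeq n(P-2\gamma),\qquad
\int\ip{\hX_s}{\bG_s}ds\simeq n\big[p(1+w)-2\gamma\big],\\
\int\|\bG_s\|^2ds\simeq n(p-2\gamma).
\end{gathered}
\end{equation}
The first relation follows from $nP=\|\hX_s\|^2+\|\be_s\|^2+2\ip{\hX_s}{\be_s}$ and (\ref{orth}). In the second, (\ref{orth}) allows us to replace $\hX_s$ by $\bX$. The integral then equals $\ip{\bX}{\bxi-\bW_1}$, and (\ref{xi}) applies. The third holds because $\bG_s$ is white Gaussian with variance $p-p/(1+ps)$.

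{\it The sign of $w$.} By (\ref{gram1}) and (\ref{gram2}),
\[
\|\bV_1-\bxi\|^2\simeq n[P-p-2pw-2w],\qquad
\int\|\hX_s-\bG_s\|^2ds\simeq n[P-p-2pw].
\]
Since $\bV_1-\bxi=\int(\hX_s-\bG_s)\,ds$, Jensen's inequality shows that the first quantity never exceeds the second. Hence $w\ge0$. The first quantity is nonnegative, so $p\le P$.

{\it The density.} Subtracting (\ref{gram2}) from (\ref{gram1}) term by term gives
\[
\|\bS_\lambda\|^2-\int\|\bA_s\|^2ds\simeq n\big[\lambda^2+2\lambda\bar\lambda(1+w)+\bar\lambda^2+2\gamma\big]=n\big[1+2\gamma+2\lambda\bar\lambda w\big].
\]
Apply (\ref{girs}) to (\ref{Sdef}) with $h=f(\cdot|\sM)/\varphi_1$. The integral $\int\ip{\bA_s}{d\bW_s}$ has variance $O(n)$, so
\[
\log f(\bS_\lambda|\sM)\lesssim\log\varphi_1(\bS_\lambda)+\frac12\int\|\bA_s\|^2ds
\simeq-n\big[\tfrac12\log(2\pi e)+\gamma+\lambda\bar\lambda w\big].
\]
As $\gamma=\frac12\log\ell$, this is (\ref{S3}). \hfill$\square$

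\subsection{Part 4: Change of measure}
\textbf{Lemma 4.} {\it Let $\bS$ be $\calF_t$--measurable, with a density given $\sM$. Then
\begin{equation}\label{dp}
\log f(\bS|\sM,\sK)\lesssim\log f(\bS|\sM)+n\Gamma(t).
\end{equation}
Suppose further that $\log\big[f(\bS|\sM,\sK)/\varphi_N(\bS-\bX)\big]\lesssim nE$.
\begin{enumerate}
\item[(a)] If $N=N_y$ and $\Gamma(t)<R_y$, then $E_y\le E$, even if the strong user knows $\sM$.
\item[(b)] If $N=N_z$, and $\log\big[f(\bS|\sM)/\varphi_q(\bS)\big]\lesssim nr$ for some $q>0$ and $r<R_z$, then $E_z\le E$.
\end{enumerate}}

\noindent{\it Proof.} Let $\pi'$ be the distribution of $\sK$ given $(\bS,\sM)$. Then $f(\bS|\sM,\sK)=M_y\pi'(\sK)f(\bS|\sM)$. Since $\pi'$ is $\calF_t$--measurable, $\Ex[\pi'(\sK)/\pi_t(\sK)]\le1$. Now (\ref{dp}) follows from (\ref{post}).

Feed $\bS$ to the decoder in question, in place of its channel output. Let $L=e^{o(n)}$ be the list size, and let $\delta>0$ be small. In case (a), the list is $\calF_t$--measurable, so
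\[
\Pr\{\mbox{no error},\ \pi_t(\sK)\le e^{-n\delta}\}\le Le^{-n\delta}.
\]
In case (b), every output vector lists at most $L$ clouds, so
\[
\Pr\{\mbox{no error},\ f(\bS|\sM)\le e^{-n\delta}M_z\varphi_q(\bS)\}\le Le^{-n\delta}.
\]
In both cases, the inequality inside the braces has conditional probability tending to one given $\calG_n$, by (\ref{post}) or by assumption. Hence so does the error event. For large $n$, it follows that
\[
\Pr\{\mbox{error},\ f(\bS|\sM,\sK)\le e^{n(E+\delta)}\varphi_N(\bS-\bX)\}\ge\frac1{2\log n}.
\]
The true channel output has density $\varphi_N(\cdot-\bX)$ given $(\sM,\sK)$. Integrating this density over the same set of messages and outputs, we see that the true error probability is at least $e^{-n(E+\delta)}/(2\log n)$. Now let $\delta\to0$. \hfill$\square$

\subsection{Part 5: The strong user}
Let $0<t\le1/N_y$ satisfy $\Gamma(t)<R_y$, and put $p=p(t)$. For $b\in[\sqrt{tN_y},1]$, take $\bS=b\bS_\lambda$ with $\lambda=1/b$, so that $\lambda\bar\lambda=(b-1)/b^2$. Lemma 3 and (\ref{dp}) give
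\begin{align*}
\|\bS-\bX\|^2&\simeq n\big[(1-b)^2p+b^2/t-2(1-b)w/t\big],\\
\log f(\bS|\sM,\sK)&\lesssim-n\big[\tfrac12\log(2\pi eb^2/t)-(1-b)w/b^2\big].
\end{align*}
By Lemma 4(a),
\[
E_y\le\frac{(1-b)^2p}{2N_y}+\Lambda\Big(\frac{b^2}{tN_y}\Big)-(1-b)\,w\Big(\frac1{tN_y}-\frac1{b^2}\Big).
\]
The subtracted term is nonnegative and can be dropped. The sum of the first two terms decreases for $b<\sqrt{tN_y}$ and increases for $b>1$. Hence
\begin{equation}\label{strong}
E_y\le\frac{(1-b)^2p(t)}{2N_y}+\Lambda\Big(\frac{b^2}{tN_y}\Big)\qquad\mbox{for all }b>0 .
\end{equation}

If $\Gamma(1/N_y)<R_y$, then the choice $t=1/N_y$, $b=1$ gives $E_y=0$. We call this the {\it degenerate case}, and set $p^*=0$.

Otherwise, let $t^*\in(0,1/N_y]$ be the first time at which $\Gamma$ equals $R_y$, and set $p^*=p(t^*)\in(0,P]$. Letting $t\uparrow t^*$ shows that (\ref{strong}) holds at $t^*$. As $b$ varies, the pairs $(\beta,v)=(b\sqrt{p^*},b^2/t^*)$ run over all pairs with $\beta>0$ that meet the constraint of $\Esp(R_y,p^*,N_y)$ with equality. The only stationary point of the objective in (\ref{Esp}) is $(\sqrt{p^*},N_y)$. It is not interior to the feasible set, because $t^*\le1/N_y$. The minimum is therefore attained at one of these pairs.

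In both cases, we have shown that $E_y\le\Esp(R_y,p^*,N_y)$.

\subsection{Part 6: The weak user}
We prove that $E_z\le\Fsp(p^*)$. By symmetry and continuity, it suffices to show that $E_z\le D_{p^*,N_z}(\theta)$ for every $\theta=(\alpha,\beta,v)$ with $\alpha>0$, $\beta\ge0$ and $\mu(\theta)<R_z$. (Increasing $v$ strictly decreases $\mu$ whenever $\mu>0$.) In the degenerate case we may also assume that $\beta=0$, since the replacement of $(\beta,v)$ by $(0,\beta^2+v)$ increases neither $\mu$ nor $D_{0,N_z}$.

Let $q=\alpha^2+\beta^2+v$ and $J'=\min\{J(\theta),R_y\}$. Define $\alpha',\beta'\ge0$ by
\[
\tfrac12\log(1+\beta'^2/v)=J',\qquad \alpha'^2+\beta'^2=\alpha^2+\beta^2 .
\]
Then $\beta'\le\beta$ and $\frac12\log[q/(\beta'^2+v)]=\mu(\theta)$. We will construct a test output $\bS$ with
\begin{gather}
\|\bS\|^2\simeq nq,\qquad n\big[\alpha\sqrt{P-p^*}+\beta\sqrt{p^*}\big]\lesssim\ip{\bS}{\bX},\label{goal1}\\
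\log f(\bS|\sM)\lesssim-\frac n2\log\big(2\pi e(\beta'^2+v)\big),\qquad
\log f(\bS|\sM,\sK)\lesssim-\frac n2\log(2\pi ev).\label{goal2}
\end{gather}
These relations imply
\[
\log\frac{f(\bS|\sM)}{\varphi_q(\bS)}\lesssim n\mu(\theta),\qquad
\log\frac{f(\bS|\sM,\sK)}{\varphi_{N_z}(\bS-\bX)}\lesssim nD_{p^*,N_z}(\theta),
\]
so that Lemma 4(b) completes the argument. Let $t_1=(\alpha^2+\beta^2)/(vP)$. Since $I(\theta)+J(\theta)<R$, we have $0<t_1<t_0\le T$.

\medskip
{\it Case 1: $\Gamma(t_1)\ge J'$.} This includes every $\theta$ with $\beta=0$, and hence the degenerate case. Apply Lemma 3 at $t_1$ with $\lambda=1$, and take $\bS=\sqrt{vt_1}\,\bS_1$. Then
\[
\|\bS\|^2\simeq nq,\quad\ip{\bS}{\bX}\simeq n\sqrt{P(\alpha^2+\beta^2)},\quad
\log f(\bS|\sM)\lesssim-\frac n2\log(2\pi ev)-n\Gamma(t_1).
\]
The Cauchy--Schwarz inequality gives (\ref{goal1}). The case assumption and (\ref{dp}) give (\ref{goal2}).

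\medskip
{\it Case 2: $\Gamma(t_1)<J'$.} Since $J'\le R_y=\Gamma(t^*)$, there is $t\in(t_1,t^*]$ with $\Gamma(t)=J'$. Apply Lemma 3 at this $t$. Here $p=p(t)=\beta'^2/(vt)$, and $p\ge p^*$ by Lemma 2. For $\lambda\in[0,1]$, let $\ell_\lambda=\ell(1+2\lambda\bar\lambda w)$. The continuous function $\lambda^2(P-p)/\ell_\lambda$ vanishes at $\lambda=0$, and at $\lambda=1$ it equals
\[
\frac{1+Pt}{1+pt}-1>\frac{1+Pt_1}{1+pt}-1=\frac{\alpha'^2}{\beta'^2+v}.
\]
We can therefore choose $\lambda\in[0,1]$ and $b>0$ such that
\[
b^2\ell_\lambda=\beta'^2+v,\qquad b\lambda\sqrt{P-p}=\alpha' .
\]
Take $\bS=b\bS_\lambda$. By (\ref{S1}), $\|\bS\|^2\simeq nq$. Since $\lambda\bar\lambda w\ge\frac12\log(1+2\lambda\bar\lambda w)$, relation (\ref{S3}) gives the first part of (\ref{goal2}). The second part follows from (\ref{dp}) and $\Gamma(t)=J'$.

It remains to bound the correlation. We have
\[
\beta'^2=(\beta'^2+v)\frac p\ell=b^2p(1+2\lambda\bar\lambda w)\le b^2p(1+\bar\lambda w)^2 .
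\]
Hence (\ref{S2}) gives $n[\alpha'\sqrt{P-p}+\beta'\sqrt p]\lesssim\ip{\bS}{\bX}$. Moreover, since $t>t_1$,
\[
\frac{p^*}P\le\frac pP\le\frac{\beta'^2}{\alpha^2+\beta^2}\le\frac{\beta^2}{\alpha^2+\beta^2}.
\]
So the plane vectors $(\sqrt{P-p^*},\sqrt{p^*})$, $(\sqrt{P-p},\sqrt p)$, $(\alpha',\beta')$ and $(\alpha,\beta)$ have nondecreasing polar angles in $[0,\pi/2]$. The first two have equal lengths, and so do the last two. The inner product of the two middle vectors is thus at least that of the two outer ones. This proves (\ref{goal1}), and with it (\ref{main}) for $p=p^*$.

\subsection{Wrapping up}
Case 1 with $\beta=0$ does not use the satellites at all. With every codeword regarded as a cloud, it gives the classical single--user bound for subexponential lists. A strong user who must decode both messages therefore has $E_y\le\Esp(R,P,N_y)$.

If $p^*\le p_0$, then $(E_y,E_z)$ is dominated by $\mathsf A(p^*)$. If $p^*>p_0$, then $E_z\le\Esp(R,P,N_z)$ by Lemma 1(a), and $(E_y,E_z)$ is dominated by $\mathsf B$. Hence $\calE_L\subseteq\calE_{\rm sp}$, and Theorem 1 is proved.

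\section{Proof of Theorem 2}

We first show that for every $p\in[0,P]$ and every $L$,
\begin{equation}\label{ach}
\Big(\min\{\Er(R_y,p,N_y),\Er(R,P,N_y)\},\ \Fr(p)\Big)\in\calE_L .
\end{equation}
Let $M_y$ and $M_z$ be within constant factors of $e^{nR_y}$ and $e^{nR_z}$. Draw independent uniform unit vectors $\bv u_m$. Given these, draw independent unit vectors $\bv e_{mk}$, each uniform in the orthogonal complement of $\bv u_m$. Set
\[
\bv x_{mk}=\sqrt{n(P-p)}\,\bv u_m+\sqrt{np}\,\bv e_{mk}.
\]
A receiver that observes $\bv z$ assigns to the pair $(m,k)$ the triple $\theta_{mk}=(\alpha,\beta,v)$, where
\[
\alpha=\ip{\bv z}{\bv u_m}/\sqrt n,\qquad\beta=\ip{\bv z}{\bv e_{mk}}/\sqrt n,\qquad v=\|\bv z\|^2/n-\alpha^2-\beta^2 .
\]

Let $\theta$ be the triple of the transmitted pair, at noise variance $N$. Its coordinates are independent, with $\alpha\sim\mathcal N(\sqrt{P-p},N/n)$, $\beta\sim\mathcal N(\sqrt p,N/n)$ and $nv/N\sim\chi^2_{n-2}$. So $\theta$ satisfies a large deviations principle with the good rate function $D_{p,N}$. By Varadhan's lemma \cite[Thm.~4.3.1]{DZ}, for every continuous $\psi\ge0$,
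\begin{equation}\label{var}
\lim_{n\to\infty}-\frac1n\log\Ex\,e^{-(n-4)\psi(\theta)}=\min\{D_{p,N}+\psi\}.
\end{equation}

Now condition on the received vector and on the two transmitted unit vectors. By (\ref{cap}), for every real $a$,
\begin{align}
\Pr\{I(\theta_{mk})+J(\theta_{mk})\ge a\}&\le e^{-(n-3)a}&&\mbox{if $m$ is a wrong cloud},\label{c1}\\
\Pr\{J(\theta_{mk})\ge a\,|\,\bv u_m\}&\le e^{-(n-3)a}&&\mbox{if $(m,k)$ is any wrong pair}.\label{c2}
\end{align}

\subsection{Analysis for the strong user}
The decoder lists the $L$ pairs with the largest scores $\nu(\theta_{mk})$, where $\nu=\min\{J-R_y,\,I+J-R\}$. An error requires an ordered $L$--tuple of distinct wrong pairs, all with score at least $a=\nu(\theta)$.

Expose the members of such a tuple one at a time. The next member may lie in the true cloud or in a cloud that has already been exposed. There are at most $LM_y$ such choices, and by (\ref{c2}), each reaches the score $a$ with conditional probability at most $e^{-(n-3)(a+R_y)}$. Otherwise it lies in a new cloud. There are at most $M_yM_z$ such choices, and by (\ref{c1}), each has conditional probability at most $e^{-(n-3)(a+R)}$.

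The expected number of tuples is thus at most $Ce^{-(n-3)La}$, and the conditional error probability is at most $Ce^{-(n-4)L[\nu(\theta)]_+}$. By (\ref{var}), the exponent of the ensemble is at least
\[
\min\Big\{\min_\theta\big(D_{p,N_y}+L[J-R_y]_+\big),\ \min_\theta\big(D_{p,N_y}+L[I+J-R]_+\big)\Big\}.
\]
In the first inner minimum, $\alpha=\sqrt{P-p}$ is optimal. In the second, $(\alpha,\beta)$ should be parallel to $(\sqrt{P-p},\sqrt p)$. This gives the first coordinate of (\ref{ach}).

\subsection{Analysis for the weak user}
The decoder lists the $L$ clouds with the largest scores $\max_k\mu(\theta_{mk})$. For a wrong cloud $m$, the quantity $I_m=I(\theta_{mk})$ does not depend on $k$, and it is determined by $\bv u_m$ and the received vector. By (\ref{c1}), $\Ex e^{(n-4)I_m}\le n$. By (\ref{c2}) and the union bound, for every real $a$,
\[
\Pr\Big\{\max_k[J(\theta_{mk})-R_y]_+\ge a\,\Big|\,\bv u_m\Big\}\le Ce^{-(n-4)a}.
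\]
Hence a wrong cloud has score at least $a$ with probability at most $Cne^{-(n-4)a}$.

The wrong clouds are conditionally independent, and the true cloud has score at least $\mu(\theta)$. The conditional error probability is therefore at most $Cn^Le^{-(n-4)L[\mu(\theta)-R_z]_+}$. By (\ref{var}), the exponent of the ensemble is at least $\Fr(p)$.

\subsection{Wrapping up}
By Markov's inequality, some code has both error probabilities at most three times their ensemble averages. This proves (\ref{ach}). By Lemma 1(a) and (b), $\calE_L$ then contains the points
\[
\big(\Er(R_y,p,N_y),\Fr(p)\big),\ \ p\le p_0,\qquad\mbox{and}\qquad\big(\Er(R,P,N_y),\Er(R,P,N_z)\big),
\]
where the last one comes from $p=P$.

Under the hypotheses of part (a) of the theorem, these are the points $\mathsf A(p)$ and $\mathsf B$, by Lemma 1(c), (d) and (e). Under the hypothesis of part (b), the same holds by Lemma 1(c). Theorem 1 supplies the reverse inclusion in both cases.

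In part (c), Lemma 1(c) gives $\mathsf A(p)\in\calE_1$. By (\ref{main}) and the monotonicity in Lemma 1(a), no achievable pair exceeds $\mathsf A(p)$ in both coordinates. Theorem 2 is proved.

\section{Proof of Theorem 3}

Let $R=R_0+R_1+R_2$. Regard messages $0$ and $2$ as the cloud and message $1$ as the satellite. Since (\ref{main}) holds when the strong user knows the cloud, it applies here. If the resulting $p$ is at most the corresponding $p_0$, then $(E_1,E_2)\in\calE^{(1)}$. Otherwise, $E_2\le\Esp(R,P,N_2)$ by Lemma 1(a).

Exchanging the receivers, we find that either $(E_1,E_2)\in\calE^{(2)}$ or $E_1\le\Esp(R,P,N_1)$. If the second alternative occurs both times, then $(E_1,E_2)$ is dominated by the corner $\mathsf B$, which belongs to both regions. This proves the inclusion.

Conversely, a code for either of the two asymmetric problems is also a code for the three--message problem. The stated conditions imply those of Theorem 2(a) or 2(b) for both asymmetric problems, so both regions are achievable. Theorem 3 is proved.

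\section*{Appendix A}
\subsection*{Proof of Lemma 1}

All minima are attained, since the objectives have compact sublevel sets. By symmetry we may take $\alpha,\beta\ge0$.

\medskip
{\it Part (a).} Let $p<p'$. If $(\beta,v)$ is feasible in (\ref{Esp}), then so is $(\min\{\beta,\sqrt p\},v)$. The cost of the latter at power $p$ is at most the cost of the former at power $p'$. So $\Esp$ is nondecreasing in $p$.

Next, let $\theta$ be feasible in (\ref{Fsp}). If the polar angle of $(\alpha,\beta)$ is at least that of $(\sqrt{P-p'},\sqrt{p'})$, then $D_{p',N_z}(\theta)\le D_{p,N_z}(\theta)$. Otherwise, rotate $(\alpha,\beta)$ to that angle. This decreases $I$ and preserves $I+J$, so the new triple is feasible. Its cost at $p'$ is at most $D_{p,N_z}(\theta)$. So $\Fsp$ is nonincreasing.

We have $\mu-R_z\ge I+J-R$, and
\[
(\alpha-\sqrt{P-p})^2+(\beta-\sqrt p)^2\ge\big(\sqrt{\alpha^2+\beta^2}-\sqrt P\big)^2 .
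\]
Hence $\Fr(p)\ge\Er(R,P,N_z)$ and $\Fsp(p)\ge\Esp(R,P,N_z)$.

Finally, let $(b\sqrt P,v)$ attain $\Esp(R,P,N_z)$, so that $t=b^2/v\le t_0$. For $p\ge p_0$, the triple $(b\sqrt{P-p},b\sqrt p,v)$ has the same cost. It is feasible, because $I+J\le R$ and
\[
I=\frac12\log\frac{1+Pt}{1+pt}\le\frac12\log\frac{1+Pt_0}{1+p_0t_0}=R_z .
\]

{\it Part (b).} Let $(b\sqrt P,v)$ attain $\Er(R,P,N_y)$, and use $(b\sqrt p,v)$ in $\Er(R_y,p,N_y)$. The quadratic term does not increase. Neither does the penalty, since with $t=b^2/v$,
\[
\Big[\log\frac{1+pt}{1+p_0t_0}\Big]_+\le\Big[\log\frac{1+p_0t}{1+p_0t_0}\Big]_+\le\Big[\log\frac{1+Pt}{1+Pt_0}\Big]_+ .
\]

{\it Parts (c) and (d).} Write $D=D_{p,N_z}$, $N=N_z$ and $A=\sqrt{P-p}$. In the coordinates $(\alpha,\beta,q)$, where $q=\alpha^2+\beta^2+v$, we have
\begin{gather*}
D=\frac{q+P-2\alpha A-2\beta\sqrt p}{2N}-\frac12\log\frac{e(q-\alpha^2-\beta^2)}N,\\
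I=-\frac12\log\Big(1-\frac{\alpha^2}q\Big),\qquad I+J=-\frac12\log\Big(1-\frac{\alpha^2+\beta^2}q\Big).
\end{gather*}
Thus $D$ is strictly convex, and $I$, $I+J$ and $\mu=\max\{I,I+J-R_y\}$ are convex. In particular, $D+\mu$ has a unique minimizer $\theta^*$.

Clearly $\Fr\le\Fsp$. For the reverse inequality, let $\mu(\theta)>R_z$. If $\mu(\theta^*)\le R_z$, then the segment from $\theta$ to $\theta^*$ contains a point $\theta'$ with $\mu(\theta')=R_z$, and convexity gives $D(\theta')\le D(\theta)+\mu(\theta)-R_z$. If instead $L\ge P/(2NR_z)$, consider the triple $(0,0,N)$, for which $\mu=0$ and $D=P/(2N)$. Mix it into $\theta$ with weight $1-R_z/\mu(\theta)$. The mixture is feasible, and its cost is at most $D(\theta)+L(\mu(\theta)-R_z)$. In both cases $\Fr(p)=\Fsp(p)$.

At $\theta^*$, differentiate $D+\mu$ in $\alpha$ with $(\beta,v)$ fixed, and also along the scaling $(s\alpha,s\beta,s^2v)$, which preserves $\mu$. This gives
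\[
A=\alpha(q+N)/q,\qquad q-N=\alpha A+\beta\sqrt p\ge\alpha A .
\]
With $x=\alpha^2/q=1-e^{-2I(\theta^*)}$, it follows that
\[
A^2=x\big[(q-N)^2/q+4N\big]\ge x^2A^2+4Nx .
\]
Solving for $x$ yields $I(\theta^*)\le\Rc(A^2/N)$.

If the second amplitude and its power are removed, the same computation treats the single--user problem, and it holds with equality. The minimizer of that problem therefore has information $\Rc$. The two convexity arguments above then prove the statement about $\Er$ in (c).

If $J(\theta^*)\le R_y$, then $\Rc^*(p)=I(\theta^*)\le\Rc(P/N)$. Otherwise $\theta^*$ is a local, and hence global, minimizer of the convex function $D+I+J$. This is the single--user problem with power $P$, so $\Rc^*(p)=\Rc(P/N)-R_y$.

For $p<P$, consider $\theta_0=(A,\sqrt p,N)$. The function $D$ and its gradient vanish there, while $\partial\mu/\partial\alpha>0$. Hence $\mu(\theta^*)\le(D+\mu)(\theta^*)<\mu(\theta_0)$. The last claim of (d) follows from $\sqrt{1+a^2/4}\le1+a/2$.

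\medskip
{\it Part (e).} Write $e^{2\Rc(a)}=1+a\,g(a)$. The function
\[
g(a)=\frac14+\frac{\sqrt{1+a^2/4}-1}{2a}
\]
is increasing. The hypothesis says that $t_0N_y\ge g(P/N_y)$. Hence, for $0<p\le p_0$,
\[
e^{2R_y}=1+p_0t_0\ge1+\frac p{N_y}\,g\Big(\frac p{N_y}\Big)=e^{2\Rc(p/N_y)} .
\]
The case $p=0$ is trivial. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AM} R.~Averbuch and N.~Merhav, ``Exact random coding exponents and universal decoders for the asymmetric broadcast channel,'' {\it IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{AWM} R.~Averbuch, N.~Weinberger, and N.~Merhav, ``Expurgated bounds for the asymmetric broadcast channel,'' arXiv:1711.10299, 2017.
\bibitem{BXY} K.~Bao, W.~Xu, and X.~You, ``Non-asymptotic sphere-packing bounds for finite-blocklength scalar Gaussian multiple-access and broadcast channels,'' arXiv:2611.04647, 2026.
\bibitem{Ber} P.~P.~Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' {\it IEEE Trans. Inf. Theory}, vol.~20, 1974.
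\bibitem{Cover} T.~M.~Cover, ``Broadcast channels,'' {\it IEEE Trans. Inf. Theory}, vol.~18, 1972.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Dun} T.~E.~Duncan, ``On the calculation of mutual information,'' {\it SIAM J. Appl. Math.}, vol.~19, 1970.
\bibitem{Eld} R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' {\it Probab. Theory Related Fields}, vol.~176, 2020.
\bibitem{EM} R.~Eldan and D.~Mikulincer, ``Stability of the Shannon--Stam inequality via the F\"ollmer process,'' {\it Probab. Theory Related Fields}, vol.~177, 2020.
\bibitem{Fol} H.~F\"ollmer, ``An entropy approach to the time reversal of diffusion processes,'' in {\it Stochastic Differential Systems}, Springer, 1985.
\bibitem{FT} S.~L.~Fong and V.~Y.~F.~Tan, ``A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincar\'e inequality,'' {\it IEEE Trans. Inf. Theory}, vol.~63, 2017.
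\bibitem{Gal} R.~G.~Gallager, ``Capacity and coding for degraded broadcast channels,'' {\it Probl. Peredachi Inf.}, vol.~10, 1974.
\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' {\it IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Har} E.~A.~Haroutunian, ``Bounds for the exponent of the probability of error for a semicontinuous memoryless channel,'' {\it Probl. Inf. Transm.}, vol.~4, 1968.
\bibitem{KaM} Y.~Kaspi and N.~Merhav, ``Error exponents for broadcast channels with degraded message sets,'' {\it IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{KM} J.~K\"orner and K.~Marton, ``General broadcast channels with degraded message sets,'' {\it IEEE Trans. Inf. Theory}, vol.~23, 1977.
\bibitem{KS} J.~K\"orner and A.~Sgarro, ``Universally attainable error exponents for broadcast channels with degraded message sets,'' {\it IEEE Trans. Inf. Theory}, vol.~26, 1980.
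\bibitem{Leh} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' {\it Ann. Inst. Henri Poincar\'e Probab. Stat.}, vol.~49, 2013.
\bibitem{LS} R.~S.~Liptser and A.~N.~Shiryaev, {\it Statistics of Random Processes I}, 2nd ed., Springer, 2001.
\bibitem{Sh} C.~E.~Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' {\it Bell Syst. Tech. J.}, vol.~38, 1959.
\bibitem{Tan} V.~Y.~F.~Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.
\bibitem{VW} K.~Venkat and T.~Weissman, ``Pointwise relations between information and estimation in Gaussian noise,'' {\it IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{WPA} L.~Weng, S.~S.~Pradhan, and A.~Anastasopoulos, ``Error exponent regions for Gaussian broadcast and multiple-access channels,'' {\it IEEE Trans. Inf. Theory}, vol.~54, 2008.
\end{thebibliography}

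\end{document}
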